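\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\PID}{\mathrm{PID}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathscr C}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\rs}{\mathord{\upharpoonright}}

\title[PID, square principles and trees]{The P-Ideal Dichotomy, Two-Cardinal Square Principles and the Strong Tree Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
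We show that under the P-ideal dichotomy the square principle $\square(\lambda,{<}\bb)$ fails at every regular $\lambda\geq\omega_2$, and that the bound $\bb$ is optimal. We also show that the dichotomy together with $\bb>\omega_1$ gives the strong tree property at $\omega_2$.
\end{abstract}

\maketitle

\section{Introduction}

Todor\v{c}evi\'c's P-ideal dichotomy (PID) \cite{T00} isolates a part of PFA which is consistent with the Continuum Hypothesis. It refutes $\square(\lambda)$ at all regular $\lambda\geq\omega_2$ \cite{T00}, gives the Singular Cardinal Hypothesis \cite{V}, and leaves only the values $\omega_1$ and $\omega_2$ for the bounding number $\bb$ \cite{T11}.

A consequence of PFA which contradicts CH can often be recovered from PID by assuming that a suitable cardinal invariant exceeds $\omega_1$ (see \cite{RT}). Two test cases are the tree property at $\omega_2$ and the failure of $\square(\lambda,\omega_1)$ at all regular $\lambda\geq\omega_2$. Both follow from the super tree property at $\omega_2$ \cite{W}, which holds under PFA \cite{VW} and under $\mathrm{MRP}+\mathrm{MA}$ \cite{St}. Under Rado's Conjecture, the failure of CH already excludes special $\omega_2$-Aronszajn trees \cite{TT}.

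For PID, Raghavan \cite{R} refuted $\square_{\kappa,\omega}$ for every uncountable $\kappa$, and $\square_{\kappa,<\bb}$ for $\mathrm{cof}(\kappa)>\omega_1$. Torres-P\'erez and Wu \cite{TW26} recently answered one of his questions by refuting $\square(\lambda,\omega)$ for every regular $\lambda\geq\omega_2$. These results do not decide $\square(\lambda,\omega_1)$ under $\PID+\bb>\omega_1$, nor even $\square_{\omega_1,\omega_1}$.

We prove that PID refutes $\square(\lambda,{<}\bb)$ for every regular $\lambda\geq\omega_2$. This contains the theorems of \cite{R} and \cite{TW26} just quoted, and removes the cofinality restriction from the former. We deduce it from a result on branches through trees, which also shows that $\PID+\bb>\omega_1$ implies the strong tree property at $\omega_2$. Finally, we show that PID is consistent with $\square(\lambda,\bb)$, for either value of $\bb$ and any given $\lambda$. In particular, the hypothesis $\bb>\omega_1$ cannot be replaced by the failure of CH.

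As in \cite{T00,R,TW26}, our ideal consists of the countable sets on which certain functions are finite-to-one. The new ingredient is an extra coordinate, ranging over $\omega_1$. It allows the second alternative of PID to select countably many nodes from a level of size $\omega_1$.

\section{Definitions, notations and basic properties}

\subsection{Square sequences}
For a set of ordinals $C$, let $\Lim(C)$ be the set of nonzero $\alpha<\sup C$ with $\sup(C\cap\alpha)=\alpha$.

\begin{definition}
Let $\lambda\geq\omega_2$ be regular. A sequence $\langle\C_\alpha:\alpha\in\Lim(\lambda)\rangle$ is \emph{coherent} if
\begin{enumerate}
\item each $\C_\alpha$ is a nonempty family of clubs in $\alpha$, and
\item $C\cap\alpha\in\C_\alpha$ whenever $C\in\C_\beta$ and $\alpha\in\Lim(C)$.
\end{enumerate}
A \emph{thread} is a club $D\subseteq\lambda$ with $D\cap\alpha\in\C_\alpha$ for all $\alpha\in\Lim(D)$. The principle $\square(\lambda,{<}\mu)$ asserts that there is a coherent sequence with no thread and with $|\C_\alpha|<\mu$ for all $\alpha$. We write $\square(\lambda,\mu)$ for $\square(\lambda,{<}\mu^+)$.
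\end{definition}

The principles $\square_{\kappa,<\mu}$ and $\square_{\kappa,\mu}$ ask for such sequences on $\kappa^+$ in which every club has order type at most $\kappa$. By a theorem of Jensen, $\square_{\omega_1,\omega_1}$ holds if and only if there is a special $\omega_2$-Aronszajn tree.

\subsection{Trees}
We use trees indexed by partial orders, as in \cite{LS}. A partial order is \emph{$\sigma$-directed} if each of its countable subsets has an upper bound.

\begin{definition}
Let $\Lambda$ be a partial order. A \emph{$\Lambda$-tree} $T$ consists of nonempty sets $T_u$, for $u\in\Lambda$, and maps $t\mapsto t\rs u$ from $T_v$ to $T_u$, for $u\leq v$, such that $t\rs v=t$ and $(t\rs u)\rs w=t\rs w$ whenever $t\in T_v$ and $w\leq u\leq v$.

A \emph{branch over} $E\subseteq\Lambda$ is a family $\langle t_u:u\in E\rangle$ with $t_u\in T_u$ and $t_v\rs u=t_u$ for all $u\leq v$ in $E$. A \emph{cofinal branch} is a branch over $\Lambda$.
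\end{definition}

If $E$ has an upper bound $v$, then any node of $T_v$ gives a branch over $E$.

\begin{definition}[see \cite{VW}]
A list $\langle d_a:a\in[\lambda]^{\leq\omega_1}\rangle$, with $d_a\subseteq a$, is \emph{thin} if the set $\{d_a\cap u:a\supseteq u\}$ has size at most $\omega_1$ for club many $u\in[\lambda]^{\leq\omega_1}$. The \emph{strong tree property at $\omega_2$} says that for every $\lambda\geq\omega_2$ and every thin list there is $d\subseteq\lambda$ such that each $u\in[\lambda]^{\leq\omega_1}$ satisfies $d\cap u=d_a\cap u$ for some $a\supseteq u$.
\end{definition}

\subsection{P-ideal dichotomy}
We write $x\subseteq^*y$ when $x\setminus y$ is finite. The \emph{bounding number} $\bb$ is the least size of a subset of $\omega^\omega$ which is unbounded under eventual domination. It is a regular uncountable cardinal.

\begin{definition}
A \emph{P-ideal} on $X$ is an ideal $\I$ with $[X]^{<\omega}\subseteq\I\subseteq[X]^{\leq\omega}$ such that for any $x_n\in\I$, $n\in\omega$, some $x\in\I$ satisfies $x_n\subseteq^*x$ for all $n$. A subset of $X$ is \emph{orthogonal} to $\I$ if it has no infinite subset in $\I$. $\PID$ asserts that for every P-ideal $\I$ on a set $X$, either
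\begin{enumerate}
\item some uncountable $Y\subseteq X$ satisfies $[Y]^{\leq\omega}\subseteq\I$, or
\item $X$ is a countable union of sets orthogonal to $\I$.
\end{enumerate}
\end{definition}

We need two results of Todor\v{c}evi\'c. The second is used only in Section~\ref{sec:opt}.

\begin{fact}[{\cite[Corollary 21.8]{T11}}]\label{factb}
$\PID$ implies $\bb\leq\omega_2$.
\end{fact}

\begin{fact}[\cite{T00}]\label{factq}
If the second alternative fails for a P-ideal $\I$ on $X$, then some proper poset which adds no reals forces that there is an uncountable $Y\subseteq X$ each of whose countable subsets is contained in a member of $\I$.
\end{fact}

Let $\FA$ be the forcing axiom for proper posets which add no reals, with $\omega_1$ dense sets. It follows from PFA, and it implies PID by Fact~\ref{factq}.

Our results are the following.

\begin{theorem}\label{thmsquare}
Under $\PID$, the principle $\square(\lambda,{<}\bb)$ fails for every regular $\lambda\geq\omega_2$. In particular, $\square_{\kappa,<\bb}$ fails for every uncountable $\kappa$.
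\end{theorem}

\begin{theorem}\label{thmtree}
Assume $\PID$. Let $\Lambda$ be $\sigma$-directed, and let $T$ be a $\Lambda$-tree with $|T_u|<\bb$ for all $u\in\Lambda$. If $T$ has a branch over every $E\in[\Lambda]^{\leq\omega_1}$, then $T$ has a cofinal branch.
\end{theorem}

\begin{theorem}\label{thmopt}
Assume $\FA$, and let $\lambda\geq\omega_2$ be regular. There is a forcing extension, with no new sequences of ordinals of length less than $\lambda$, in which $\PID$ and $\square(\lambda,\bb)$ hold. If $\lambda=\kappa^+$, then $\square_{\kappa,\bb}$ holds there as well.
\end{theorem}

\begin{corollary}\label{cortree}
$\PID+\bb>\omega_1$ implies that there are no $\omega_2$-Aronszajn trees and that $\omega_2$ has the strong tree property.
\end{corollary}

\begin{proof}
For the first assertion, apply Theorem~\ref{thmtree} with $\Lambda=\omega_2$. For the second, let $\Lambda$ be a club witnessing that a given list is thin, ordered by inclusion. Put $T_u=\{d_a\cap u:a\supseteq u\}$ and $t\rs u=t\cap u$. Subsets of $\Lambda$ of size at most $\omega_1$ are bounded, so Theorem~\ref{thmtree} gives a cofinal branch. Its union is the required set $d$.
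\end{proof}

\section{PID and trees}

In this section we prove Theorem~\ref{thmtree}. Assume PID, and fix $\Lambda$ and $T$ as in its statement. By Fact~\ref{factb}, we may choose injections $i_u:T_u\to\omega_1$ for $u\in\Lambda$.

Choose also injections $e_\beta:\beta\to\omega$ for $\beta<\omega_1$. Define $c:\omega_1\times\omega_1\to\omega$ by $c(\alpha,\alpha)=0$ and
$$c(\alpha,\beta)=c(\beta,\alpha)=e_\beta(\alpha)\qquad(\alpha<\beta).$$

\begin{lemma}\label{lemlimit}
Every infinite subset of $\omega_1$ contains a strictly increasing sequence $\langle\xi_l:l\in\omega\rangle$ such that
\begin{enumerate}
\item $\lim_l c(\alpha,\xi_l)$ exists in $\omega\cup\{\infty\}$ for every $\alpha<\omega_1$, and
\item no two distinct ordinals $\alpha$ have the same finite limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any strictly increasing sequence from the set, and let $\delta$ be its supremum. For $\alpha\geq\delta$, the numbers $c(\alpha,\xi_l)=e_\alpha(\xi_l)$ are distinct, so they tend to $\infty$. Since $\delta$ is countable, a diagonal subsequence satisfies (1) for all $\alpha<\delta$ as well. If $\alpha<\alpha'<\delta$, then for large $l$ we have $c(\alpha,\xi_l)=e_{\xi_l}(\alpha)\neq e_{\xi_l}(\alpha')=c(\alpha',\xi_l)$. This gives (2).
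\end{proof}

\begin{definition}
Let $X=\Lambda\times\omega_1$. For $v\in\Lambda$, $t\in T_v$ and $(u,\xi)\in X$ with $u\leq v$, put
$$\varphi_t(u,\xi)=c\big(i_u(t\rs u),\xi\big).$$
Say that $v$ \emph{witnesses} a countable set $x\subseteq X$ if $u\leq v$ for all $(u,\xi)\in x$, and $\varphi_t$ is finite-to-one on $x$ for every $t\in T_v$. Let $\I$ be the collection of countable subsets of $X$ which have a witness.
\end{definition}

\begin{remark}\label{remwitness}
If $v$ witnesses $x$ and $v\leq w$, then $w$ witnesses $x$, because $\varphi_t$ and $\varphi_{t\rs v}$ agree on $x$ for $t\in T_w$. Hence countably many members of $\I$ always have a common witness.
\end{remark}

The next two lemmas adapt arguments from \cite{T00} and \cite{R}.

\begin{lemma}\label{lempideal}
$\I$ is a P-ideal.
\end{lemma}

\begin{proof}
$\I$ contains the finite sets and is closed under subsets. By Remark~\ref{remwitness}, it is closed under finite unions.

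Let $v$ be a common witness for $x_n\in\I$, $n\in\omega$. For $t\in T_v$, the set
$$F_{t,n}=\{z\in x_n:\varphi_t(z)\leq n\}$$
is finite. Since $|T_v|<\bb$, there are finite sets $F_n\subseteq x_n$ such that, for each $t\in T_v$, we have $F_{t,n}\subseteq F_n$ for all but finitely many $n$.\footnote{Enumerate each $x_n$ in type at most $\omega$, and dominate the functions which send $n$ to the length of an initial segment of $x_n$ containing $F_{t,n}$.}
Put $x=\bigcup_n(x_n\setminus F_n)$, so that $x_n\subseteq^*x$ for all $n$.

Given $t\in T_v$ and $k\in\omega$, we have $\varphi_t>k$ on $x_n\setminus F_n$ for all large $n$. Each of the remaining sets $x_n$ has only finitely many points where $\varphi_t\leq k$. Thus $\varphi_t$ is finite-to-one on $x$, and $v$ witnesses $x$.
\end{proof}

\begin{lemma}\label{lemfirst}
The first alternative of $\PID$ fails for $\I$.
\end{lemma}

\begin{proof}
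Suppose that the points $y_\alpha=(u_\alpha,\xi_\alpha)$, $\alpha<\omega_1$, are distinct, and that $v_\beta$ witnesses $Y_\beta=\{y_\alpha:\alpha<\beta\}$ for each $\beta<\omega_1$. Take a branch $\langle t_u:u\in E\rangle$ over $E=\{u_\alpha,v_\alpha:\alpha<\omega_1\}$, and put
$$\psi(y_\alpha)=c\big(i_{u_\alpha}(t_{u_\alpha}),\xi_\alpha\big).$$
On $Y_\beta$, the function $\psi$ agrees with $\varphi_t$ for $t=t_{v_\beta}$, so it is finite-to-one there. But $\psi$ has an infinite fiber, and some $Y_\beta$ contains infinitely many points of that fiber.
\end{proof}

By PID, the second alternative holds for $\I$. Theorem~\ref{thmtree} is thus reduced to the following lemma.

\begin{lemma}\label{lemmain}
If $X$ is a countable union of sets orthogonal to $\I$, then $T$ has a cofinal branch.
\end{lemma}

\section*{Proof of Lemma \ref{lemmain}}

Write $X=\bigcup_nX_n$ with each $X_n$ orthogonal to $\I$. For every $u\in\Lambda$, at least one of the sections $X_n(u)=\{\xi:(u,\xi)\in X_n\}$ is infinite. As $\Lambda$ is $\sigma$-directed, we can fix $n$ such that
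$$Z=\{u\in\Lambda:X_n(u)\text{ is infinite}\}$$
is cofinal in $\Lambda$. For $u\in Z$, choose a sequence $\langle\xi^u_l:l\in\omega\rangle$ in $X_n(u)$ as in Lemma~\ref{lemlimit}, and define
$$L_u(s)=\lim_l c\big(i_u(s),\xi^u_l\big)\in\omega\cup\{\infty\}\qquad(s\in T_u).$$
For each $m\in\omega$, at most one $s\in T_u$ has $L_u(s)=m$. When this node exists, we call it $s(u,m)$.

\begin{claim}\label{claimone}
Let $u_j\in Z$ for $j\in\omega$, and let $v$ be an upper bound of these elements. There are $t\in T_v$ and $k\in\omega$ such that $L_{u_j}(t\rs u_j)\leq k$ for infinitely many $j$.
\end{claim}

\begin{proof}
Otherwise $L_{u_j}(t\rs u_j)\to\infty$ as $j\to\infty$, for every $t\in T_v$. By the definition of $L_{u_j}$, for each $t\in T_v$ there is $g_t\in\omega^\omega$ such that
$$\varphi_t(u_j,\xi^{u_j}_l)\geq\min\{j,L_{u_j}(t\rs u_j)\}\qquad\text{whenever }l\geq g_t(j).$$
Since $|T_v|<\bb$, some $g$ eventually dominates every $g_t$. Put $z_j=(u_j,\xi^{u_j}_{g(j)})$. Then $\varphi_t(z_j)\to\infty$ for every $t\in T_v$. As $T_v$ is nonempty, the set $\{z_j:j\in\omega\}$ is infinite, and $v$ witnesses it. So it is an infinite subset of $X_n$ in $\I$, a contradiction.
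\end{proof}

For $u\leq v$ in $Z$, say that $v$ is \emph{$k$-linked} to $u$ if some $s\in T_v$ satisfies
$$L_v(s)\leq k\quad\text{and}\quad L_u(s\rs u)\leq k.$$

\begin{claim}\label{claimtwo}
There are $k\in\omega$ and a cofinal $Z'\subseteq Z$ such that, for every $u\in Z'$, the set
$$\{v\in Z':v\geq u\text{ and }v\text{ is not $k$-linked to }u\}$$
is not cofinal in $\Lambda$.
\end{claim}

\begin{proof}
Suppose not. Starting from $Z_0=Z$, we can recursively choose $u_j\in Z_j$ such that
$$Z_{j+1}=\{v\in Z_j:v\geq u_j\text{ and }v\text{ is not $j$-linked to }u_j\}$$
is cofinal. Take an upper bound of the $u_j$, and let $t$ and $k$ be given by Claim~\ref{claimone}. There are $j'>j\geq k$ with $L_{u_j}(t\rs u_j)\leq k$ and $L_{u_{j'}}(t\rs u_{j'})\leq k$. The node $t\rs u_{j'}$ shows that $u_{j'}$ is $j$-linked to $u_j$. This contradicts $u_{j'}\in Z_{j+1}$.
\end{proof}

Fix $k$ and $Z'$ as in Claim~\ref{claimtwo}. Let $\mathcal U$ be an ultrafilter on $\Lambda$ containing $Z'$ and all the cones $\{v:v\geq u\}$. Every member of $\mathcal U$ is cofinal. Hence, for $u\in Z'$, the set of $v\in Z'$ above $u$ which are $k$-linked to $u$ belongs to $\mathcal U$.

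Each such $v$ satisfies $s(v,m)\rs u=s(u,m')$ for some $m,m'\leq k$. There are only finitely many pairs $(m,m')$, so we find $m_u\leq k$, $t_u\in T_u$ and $A_u\in\mathcal U$ such that
$$s(v,m_u)\rs u=t_u\qquad\text{for all }v\in A_u.$$
Choose $m\leq k$ for which $Z''=\{u\in Z':m_u=m\}$ is cofinal. If $u,u'\in Z''$ and $w\leq u,u'$, then any $v\in A_u\cap A_{u'}$ gives
$$t_u\rs w=s(v,m)\rs w=t_{u'}\rs w.$$
So for $w\in\Lambda$ the node $t_u\rs w$ does not depend on the choice of $u\in Z''$ above $w$. These nodes form a cofinal branch. This proves Lemma~\ref{lemmain} and Theorem~\ref{thmtree}.\qed

\section{PID and square sequences}

We now prove Theorem~\ref{thmsquare}. Assume PID, and suppose towards a contradiction that $\langle\C_\alpha:\alpha\in\Lim(\lambda)\rangle$ witnesses $\square(\lambda,{<}\bb)$. We apply Theorem~\ref{thmtree} twice. The first application gives a lemma which plays the role that \cite[Lemma 4.2]{TW17} has in \cite{TW26}.

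\begin{lemma}\label{lemclub}
For every club $E\subseteq\lambda$ there is a club $E'\subseteq\Lim(\lambda)$ such that $(E\cap\delta)\setminus C$ is unbounded in $\delta$ whenever $\delta\in E'$ and $C\in\C_\delta$.
\end{lemma}

\begin{proof}
Otherwise, by Fodor's lemma, there is $\varepsilon<\lambda$ such that
$$T_\delta=\{C\in\C_\delta:E\cap(\varepsilon,\delta)\subseteq C\}$$
is nonempty for unboundedly many $\delta\in\Lim(\lambda)$. Let $\Lambda=\Lim(E)\setminus(\varepsilon+1)$. If $\gamma\in\Lambda$, $\gamma<\delta$ and $C\in T_\delta$, then $\gamma\in\Lim(C)$, so $C\cap\gamma\in T_\gamma$. Hence the sets $T_\gamma$, $\gamma\in\Lambda$, are nonempty and form a $\Lambda$-tree under intersection. Its levels have size less than $\bb$, and subsets of $\Lambda$ of size at most $\omega_1$ are bounded. Theorem~\ref{thmtree} gives a cofinal branch, whose union is a thread.
\end{proof}

We use the usual walks on ordinals (see \cite{T07}). Choose $C_\beta\in\C_\beta$ for $\beta\in\Lim(\lambda)$, and let $C_{\beta+1}=\{\beta\}$.

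\begin{definition}
Put $\rho_2(\alpha,\alpha)=0$ and, for $\alpha<\beta<\lambda$,
$$\rho_2(\alpha,\beta)=\rho_2\big(\alpha,\min(C_\beta\setminus\alpha)\big)+1.$$
For $C\in\C_\delta$ and $\alpha<\delta$, put $\rho^C(\alpha)=\rho_2(\alpha,\min(C\setminus\alpha))+1$.
\end{definition}

The following property of walks is standard.

\begin{lemma}\label{lemwalk}
Let $\delta\in\Lim(\lambda)$ and $\delta\leq\beta<\lambda$. There are $\varepsilon<\delta$, $m\in\omega$ and $C\in\C_\delta$ such that $\rho_2(\alpha,\beta)=\rho^C(\alpha)+m$ for all $\alpha\in(\varepsilon,\delta)$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. If $C_\beta\cap\delta$ is unbounded in $\delta$, as happens when $\beta=\delta$, take $C=C_\beta\cap\delta$ and $m=0$. Otherwise let $\beta'=\min(C_\beta\setminus\delta)<\beta$. For all large $\alpha<\delta$ we have $\rho_2(\alpha,\beta)=\rho_2(\alpha,\beta')+1$, and the induction hypothesis applies to $\beta'$.
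\end{proof}

\begin{lemma}\label{lemlong}
Let $A\subseteq\lambda$ be unbounded. For each $n\in\omega$ there is a club $E_n\subseteq\Lim(\lambda)$ such that
$$\{\alpha\in A\cap\delta:\rho^C(\alpha)>n\}$$
is unbounded in $\delta$ whenever $\delta\in E_n$ and $C\in\C_\delta$.
\end{lemma}

\begin{proof}
Let $E_0=\Lim(A)$, and obtain $E_{n+1}$ by applying Lemma~\ref{lemclub} to $E_n$. The assertion is clear for $n=0$. Assume it for $n$, and take $\delta\in E_{n+1}$, $C\in\C_\delta$ and $\gamma<\delta$.

Choose $\eta\in(E_n\cap\delta)\setminus C$ above $\gamma$, and let $\beta=\min(C\setminus\eta)$. Since $C$ is closed, $C\cap\eta$ is bounded in $\eta$. By Lemma~\ref{lemwalk}, there is $C'\in\C_\eta$ such that, for all large $\alpha<\eta$,
$$\rho^C(\alpha)=\rho_2(\alpha,\beta)+1\geq\rho^{C'}(\alpha)+1.$$
As $\eta\in E_n$, we can take such an $\alpha$ in $A$, above $\gamma$, with $\rho^{C'}(\alpha)>n$. Then $\rho^C(\alpha)>n+1$.
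\end{proof}

Now let $\Lambda=[\lambda]^{<\bb}$, ordered by inclusion. It is $\sigma$-directed, and its members have size at most $\omega_1$ by Fact~\ref{factb}. For $a\in\Lambda$, put
$$T_a=\big\{\langle\rho_2(\alpha,\beta):\alpha\in a\rangle:\ a\subseteq\beta<\lambda\big\}.$$
These sets form a $\Lambda$-tree under restriction of functions. It has a branch over every $E\in[\Lambda]^{\leq\omega_1}$, since $\bigcup E$ is bounded in $\lambda$.

\begin{lemma}\label{lemthin}
$|T_a|<\bb$ for every $a\in\Lambda$.
\end{lemma}

\begin{proof}
We use induction on the order type of $a$, the case $a=\emptyset$ being trivial. If $a$ has a maximum $\alpha$, a member of $T_a$ is determined by a member of $T_{a\cap\alpha}$ and one integer. Otherwise let $\delta=\sup a$. By Lemma~\ref{lemwalk}, a member of $T_a$ is determined by some $\alpha\in a$, a member of $T_{a\cap\alpha}$, an integer $m$ and a club $C\in\C_\delta$. Since $\bb$ is regular and uncountable, there are fewer than $\bb$ possibilities.
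\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsquare}]
By Lemma~\ref{lemthin} and Theorem~\ref{thmtree}, there is $f:\lambda\to\omega$ with $f\rs a\in T_a$ for all $a\in\Lambda$. Fix $n$ such that $A=f^{-1}\{n\}$ is unbounded. Take $\delta$ of countable cofinality in the club $E_n$ of Lemma~\ref{lemlong}.

For each $C\in\C_\delta$, choose a countable set $a_C\subseteq A\cap\delta$, unbounded in $\delta$, on which $\rho^C>n$. The union $a$ of these sets belongs to $\Lambda$. So there is $\beta\geq\delta$ with $\rho_2(\alpha,\beta)=f(\alpha)=n$ for all $\alpha\in a$. Let $\varepsilon$ and $C$ be given by Lemma~\ref{lemwalk} for $\delta$ and $\beta$. Any $\alpha\in a_C$ above $\varepsilon$ satisfies
$$n=\rho_2(\alpha,\beta)\geq\rho^C(\alpha)>n,$$
a contradiction.
\end{proof}

\section{PID and square sequences of width $\bb$}\label{sec:opt}

We turn to Theorem~\ref{thmopt}. We add a square sequence by initial segments and then thread it, as in \cite{CFM}. This is the method behind Magidor's theorem that PFA is compatible with $\square_{\kappa,\omega_2}$ (see \cite{CM}), which already covers successor cardinals when $\bb=\omega_2$. The additional point is Lemma~\ref{lempreserve}, which works for either value of $\bb$.

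Assume $\FA$, and fix a regular $\lambda\geq\omega_2$.

\begin{definition}
A condition in $\PP$ is a sequence $p=\langle\C^p_\alpha:\alpha\in\Lim(\lambda),\ \alpha\leq\gamma_p\rangle$, where $\gamma_p\in\Lim(\lambda)$, which satisfies the two clauses of coherence and has $|\C^p_\alpha|\leq\bb$ for all $\alpha$. If $\lambda=\kappa^+$, we also require all its clubs to have order type at most $\kappa$. The order is end-extension.
\end{definition}

\begin{lemma}\label{lemposet}
$\PP$ adds no sequences of ordinals of length less than $\lambda$ and does not change $\bb$. It forces $\square(\lambda,\bb)$, and also $\square_{\kappa,\bb}$ if $\lambda=\kappa^+$.
\end{lemma}

\begin{proof}
For every infinite cardinal $\chi<\lambda$, the poset is $(\chi+1)$-strategically closed. Indeed, the player who moves at even stages plays proper extensions, and at a limit stage puts on top the single club consisting of the ordinals $\gamma_p$ of that player's earlier moves. This gives the first assertion; for $\bb$, recall that $\bb\leq\omega_2$. It also follows, by induction on $\alpha<\lambda$, that the conditions with $\gamma_p\geq\alpha$ are dense. So the generic object is a coherent sequence on $\lambda$.

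Suppose that $p_0$ forces $\dot D$ to be a thread. Choose $p_0\geq p_1\geq\cdots$ and ordinals $\alpha_n$ such that $\gamma_{p_n}<\alpha_n<\gamma_{p_{n+1}}$ and $p_{n+1}\Vdash\alpha_n\in\dot D$. At $\delta=\sup_n\alpha_n$, extend $\bigcup_np_n$ by the single club $\{\gamma_{p_n}:n\in\omega\}$. The resulting condition forces that $\delta\in\Lim(\dot D)$ and $\dot D\cap\delta\notin\C_\delta$, a contradiction.
\end{proof}

In the extension by $\PP$, let $\TT$ consist of the clubs of countable order type which occur in the generic sequence, ordered by end-extension. In $V$, let
$$\DD=\{(p,s):p\in\PP,\ s\in\C^p_{\gamma_p},\ s\text{ is countable}\}.$$

\begin{remark}\label{remlift}
Let $S$ be a nonempty countable family of countable clubs occurring in $q\in\PP$. For $s\in S$, put
$$s^+=s\cup\{\sup s\}\cup\{\gamma_q+m:0<m<\omega\}.$$
Adding the level $\{s^+:s\in S\}$ at $\gamma_q+\omega$ gives a condition $q^+\leq q$ with $(q^+,s^+)\in\DD$ for all $s\in S$. In particular, $\DD$ is dense in $\PP*\dot\TT$.
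\end{remark}

\begin{remark}\label{remchain}
Compatible members of $\DD$ are comparable. Suppose that $H\subseteq\DD$ is a nonempty chain of size at most $\omega_1$ with no least element. The union $t$ of its second coordinates is a club of order type at most $\omega_1$ in some $\delta<\lambda$. Adding the level $\{t\}$ at $\delta$ to the union of its first coordinates gives a condition of $\PP$ below all of them. If $H$ is countable, so is $t$. Hence $\DD$ is $\sigma$-closed.
\end{remark}

\begin{lemma}\label{lempreserve}
In the extension by $\PP$, let $\I$ be a P-ideal on an ordinal $\theta$ for which the second alternative of $\PID$ fails. Then it still fails after forcing with $\TT$.
\end{lemma}

\begin{proof}
Suppose not. Take $(q_0,s_\emptyset)\in\DD$ such that $q_0$ forces the hypothesis on $\dot\I$, while $(q_0,s_\emptyset)$ forces that $\theta=\bigcup_n\dot X_n$ with each $\dot X_n$ orthogonal to $\dot\I$.

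Work for the moment in an extension by $\PP$ below $q_0$. For $s\leq s_\emptyset$ in $\TT$, put
$$Y(s,n)=\{y<\theta:\text{some }s'\leq s\text{ forces }y\in\dot X_n\}.$$
Say that $s$ \emph{settles} $n$ if $Y(s,n)$ is orthogonal to $\I$. This property passes to extensions of $s$. No $s$ settles every $n$, because $\theta=\bigcup_nY(s,n)$.

\begin{claim}\label{claimstep}
For $s\leq s_\emptyset$ and $k\in\omega$ there is $a\in\I$ with the following property. For every finite $F\subseteq\theta$ there is $s'\leq s$ such that, for each $n<k$, either $s'$ settles $n$ or $s'$ forces that $\dot X_n$ meets $a\setminus F$.
\end{claim}

\begin{proof}
For $k=0$, take $a=\emptyset$. Suppose that $a$ works for $s$ and $k$. Write $a$ as an increasing union of finite sets $F_l$, and let $s_l\leq s$ work for $F_l$. Whenever $s_l$ does not settle $k$, choose an infinite $a_l\in\I$ inside $Y(s_l,k)$. Take $a'\in\I$ with $a\subseteq a'$ and $a_l\subseteq^*a'$ for all these $l$.

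Given a finite $F$, choose $l$ with $F\cap a\subseteq F_l$. Then $a\setminus F_l\subseteq a'\setminus F$, so $s_l$ takes care of all $n<k$. If $s_l$ settles $k$, let $s'=s_l$. Otherwise pick $y\in(a_l\cap a')\setminus F$ and $s'\leq s_l$ forcing $y\in\dot X_k$. Thus $a'$ works for $s$ and $k+1$.
\end{proof}

Return to $V$. We construct $q_0>q_1>\cdots$ in $\PP$ and, for $\sigma\in\omega^{<\omega}$, clubs $s_\sigma$ and countable sets $a_\sigma\subseteq\theta$, each written as an increasing union of finite sets $F_{\sigma,l}$. For all $\sigma\in\omega^k$ and $l\in\omega$ we require:
\begin{enumerate}
\item $(q_k,s_\sigma)\in\DD$, and $s_{\sigma^\frown l}$ end-extends $s_\sigma$;
\item $q_{k+1}$ forces $a_\sigma\in\dot\I$;
\item $q_{k+1}$ forces that, for each $n<k$, either $s_{\sigma^\frown l}$ settles $n$ or $s_{\sigma^\frown l}$ forces that $\dot X_n$ meets $a_\sigma\setminus F_{\sigma,l}$.
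\end{enumerate}
At step $k$, Claim~\ref{claimstep} is applied to the countably many $s_\sigma$, $\sigma\in\omega^k$. Since $\PP$ adds no $\omega$-sequences, some $q\leq q_k$ decides all the sets $a_\sigma$, $F_{\sigma,l}$ and the corresponding conditions $s'$. We may assume that these $s'$ occur in $q$. Remark~\ref{remlift} then gives $q_{k+1}$ and the $s_{\sigma^\frown l}$.

Fix an unbounded $\mathcal F\subseteq\omega^\omega$ of size $\bb$. For $h\in\mathcal F$, let $t_h=\bigcup_ks_{h\rs k}$. This is a countable club in $\delta=\sup_k\gamma_{q_k}$. Adding the level $\{t_h:h\in\mathcal F\}$ at $\delta$ to $\bigcup_kq_k$ gives a condition $q^*$.

Work in an extension by $\PP$ below $q^*$. Take $x\in\I$ with $a_\sigma\subseteq^*x$ for all $\sigma$, and write $x$ as an increasing union of finite sets $x_k$. There is $g:\omega^{<\omega}\to\omega$ such that
$$a_\sigma\setminus F_{\sigma,l}\subseteq x\setminus x_{|\sigma|}\qquad\text{whenever }l\geq g(\sigma).$$
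The functions $h\in\omega^\omega$ with $h(k)<g(h\rs k)$ for all large $k$ form a countable union of sets of branches through finitely branching trees, and hence a bounded set. As $\mathcal F$ is still unbounded, some $h\in\mathcal F$ satisfies $h(k)\geq g(h\rs k)$ for infinitely many $k$.

Choose $n$ which $t_h$ does not settle. Then no $s_{h\rs k}$ settles $n$. By (3), $t_h$ forces that $\dot X_n$ meets $x\setminus x_k$ for infinitely many $k$. So $t_h$ forces that $\dot X_n\cap x$ is an infinite member of $\I$, contradicting orthogonality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmopt}]
By Lemma~\ref{lemposet}, it remains to show that $\PP$ forces PID. Suppose that $p_0$ forces both alternatives to fail for a P-ideal $\dot\I$ on an ordinal $\theta$. Let $\DD_0=\{(p,s)\in\DD:p\leq p_0\}$.

This poset is $\sigma$-closed, so $\dot\I$ is a P-ideal in the extension by $\DD_0$. By Lemma~\ref{lempreserve}, the second alternative fails there. Fact~\ref{factq} gives $\dot{\mathbb Q}$ such that $\DD_0*\dot{\mathbb Q}$ is proper, adds no reals, and adds an injection $\dot y:\omega_1\to\theta$ with each $\dot y[\xi]$ contained in a member of $\dot\I$.

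All members of $\dot\I$ lie in $V$. So, for each $\xi<\omega_1$, densely many conditions $((p,s),\dot q)$ decide $\dot y(\xi)$ and force $\dot y[\xi]\subseteq a$ for some $a$ with $p\Vdash_\PP a\in\dot\I$. By $\FA$, there are pairwise compatible such conditions $((p_\xi,s_\xi),\dot q_\xi)$, $\xi<\omega_1$. Let $y_\xi$ and $a_\xi$ be the corresponding values. The $y_\xi$ are distinct, and $\{y_\eta:\eta<\xi\}\subseteq a_\xi$.

By Remark~\ref{remchain}, the $p_\xi$ have a lower bound in $\PP$. It forces that every countable subset of $\{y_\xi:\xi<\omega_1\}$ belongs to $\dot\I$, contrary to the choice of $p_0$.
\end{proof}

Below, $\mathcal M$ and $\mathcal N$ are the meager and null ideals.

\begin{corollary}\label{coropt}
Relative to a supercompact cardinal, each of the following is consistent, for any one prescribed regular $\lambda\geq\omega_2$:
\begin{enumerate}
\item $\PID+\bb=\omega_2+\square(\lambda,\omega_2)$;
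\item $\PID+\bb=\omega_1+\mathrm{cov}(\mathcal M)=\mathrm{cov}(\mathcal N)=2^\omega=\omega_2+\square(\lambda,\omega_1)$.
\end{enumerate}
In \textup{(2)} with $\lambda=\omega_2$, there can also be a special $\omega_2$-Aronszajn tree.
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thmopt} over a model of PFA.

For (2), we use Shelah's theorem that a countable support iteration of proper almost $\omega^\omega$-bounding posets leaves the ground model reals unbounded (see \cite[Chapter VI]{Sh} or \cite[Section 4]{Ab}). This class contains Cohen forcing, random forcing, and every proper poset which adds no reals. Carry out the usual iteration for PFA, using only posets of this class. The extension satisfies the forcing axiom for the class and $2^\omega=\omega_2$. Hence it satisfies $\FA$ and $\mathrm{cov}(\mathcal M)=\mathrm{cov}(\mathcal N)=\omega_2$. The ground model reals now have size $\omega_1$, so $\bb=\omega_1$.

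Apply Theorem~\ref{thmopt} over this model. No $\omega_1$-sequences are added and $\omega_2$ is preserved, so these invariants keep their values. For $\lambda=\omega_2$ we obtain $\square_{\omega_1,\omega_1}$.
\end{proof}

Thus the width in Theorem~\ref{thmsquare} cannot be increased. Moreover, in Corollary~\ref{cortree}, $\bb$ cannot be replaced by any entry of Cicho\'n's diagram which is not provably at most $\bb$. We do not know whether the conclusion of that corollary can be strengthened to the super tree property at $\omega_2$.

\end{document}
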